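\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{eg}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}
\title{On the number of exceptional orbits of periodic Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article concerns the periodic Reeb flows carried by a fixed contact structure on a homology sphere. Smooth pseudofree circle actions on spheres of dimension at least seven can have arbitrarily many exceptional orbits, and Gathercole and Simeonov asked whether the Reeb flows of some contact structure can do the same. We show that the answer is no for every Stein fillable contact structure. For an arbitrary contact structure it is no among flows of non-zero index, which include all Sasakian flows. More generally, we bound the number of isotropy strata whenever the inertia orbifold of the quotient has only even cohomology. On the standard contact $S^{2n-1}$ we prove, with no K\"ahler or convexity assumption, that a pseudofree periodic Reeb flow has at most $n+1$ exceptional orbits. Such a flow has the periods and indices of an ellipsoid unless its largest isotropy order is the sum of two others.
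\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Scope of the paper and main results}

Our aim is to understand how far a contact manifold $(Y^{2n-1},\xi)$, $n\geq 2$, constrains the orbit structure of its periodic Reeb flows. We normalise such a flow to have minimal common period $1$, so that it is an effective circle action with quotient a symplectic orbifold $\D$. An orbit of minimal period $1/w$ has \emph{isotropy order} $w$, and is \emph{exceptional} if $w>1$. The flow is \emph{pseudofree} if it has finitely many exceptional orbits. Its \emph{index} is the integer $r$ for which a principal orbit has Robbin--Salamon index $2r$.

\begin{eg}
Let $w_1,\dots,w_n>1$ be pairwise coprime. The flow $z_j\mapsto e^{2\pi i w_jt}z_j$ is the Reeb flow of an ellipsoid in $\mathbb C^n$. It is pseudofree of index $\sum w_j$, with $n$ exceptional orbits and quotient $\mathbb P(w_1,\dots,w_n)$. Thus a single contact structure can carry infinitely many periodic Reeb flows, with unbounded isotropy orders.
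\end{eg}

Topology does not bound the \emph{number} of exceptional orbits either. Montgomery and Yang \cite{MY} found pseudofree circle actions on homotopy $7$-spheres with arbitrarily many of them, and Petrie \cite{Pe} did so in higher dimensions. In their study of orbifold compactifications of $\mathbb C^n$, Gathercole and Simeonov \cite[Section 1.1]{GS} predicted that the number is limited for Reeb flows on the standard contact sphere. They asked whether some non-standard contact structure on a sphere admits periodic Reeb flows with arbitrarily many exceptional orbits. Our first result addresses both points.

Throughout, a homology sphere means an integral one. A \emph{graded filling} is a Liouville filling $W$ with $H_1(W;\Z)=0$ and $c_1(W)$ torsion.

\begin{keythm}\label{A}
Let $(Y,\xi)$ be a contact homology sphere. There is a constant $K(\xi)$ such that every pseudofree periodic Reeb flow on $(Y,\xi)$ of non-zero index has at most $K(\xi)$ exceptional orbits. If $(Y,\xi)$ has a graded filling, the same holds with no condition on the index.
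\end{keythm}

The condition on the index is automatic for Sasakian flows and in dimension three. In higher dimensions every Stein filling of a homology sphere is graded (Lemma \ref{automatic}). So \emph{no Stein fillable contact sphere carries pseudofree periodic Reeb flows with arbitrarily many exceptional orbits}, and no contact sphere at all carries Sasakian ones. For non-zero index the bound is explicit: it is an estimate on the orbifold Euler characteristic of $\D$ (Proposition \ref{euler}).

Pseudofreeness is not essential. A \emph{stratum} is a connected component of the set of orbits whose isotropy order is divisible by a given integer. We call the flow \emph{lacunary} if the rational cohomology of every stratum is concentrated in even degrees. This is the hypothesis of the degeneration theorem of \cite{GS}. On a homology sphere it holds for all pseudofree flows, and for all periodic flows in dimension five.

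\begin{keythm}\label{B}
Let $(Y,\xi)$ be a contact homology sphere. The lacunary periodic Reeb flows on $(Y,\xi)$ of non-zero index have a bounded number of strata, and in particular a bounded number of distinct minimal periods. If $(Y,\xi)$ has a graded filling, the same holds with no condition on the index.
\end{keythm}

Mazzucchelli and Radeschi \cite[Theorem A]{MR} proved that for a periodic Reeb flow on a convex hypersurface in $\mathbb R^{2n}$, every non-empty fixed set of the flow is a homology sphere. Such a flow is therefore lacunary, and the number of its minimal periods is bounded in terms of $n$ alone. No bound in terms of $n$ alone holds for general contact spheres (Example \ref{hamm}).

For the standard contact structure we can say much more.

\begin{keythm}\label{C}
Let $g_t$ be a periodic Reeb flow on $(S^{2n-1},\xi_{\mathrm{std}})$ such that every non-empty fixed set $\mathrm{Fix}(g_T)$ is a rational homology sphere. This holds if the flow is pseudofree or convex.
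\begin{enumerate}
\item Suppose that the largest isotropy order is not the sum of two (possibly equal) isotropy orders; for instance, suppose that all of them are odd. Then there is an ellipsoid such that, for every $T>0$, the orbits of period $T$ of the two flows form families of the same dimension and the same Robbin--Salamon index.
\item If the flow is pseudofree with $k$ exceptional orbits, then $k\leq n+1$. If $k\leq n$, the conclusion of (1) holds. If $k=n+1$, the largest isotropy order is the sum of two others.
\end{enumerate}
\end{keythm}

\begin{rem}
The closest earlier results on the standard sphere come from two directions. Li and Zhou \cite{LZ} and Gathercole and Simeonov \cite{GS} use equivariant symplectic homology to determine the minimal discrepancy and the Fano index of K\"ahler compactifications of $\mathbb C^n$. The papers \cite{GGM,MR} for convex domains, and \cite{GRT} for star-shaped ones, compare the capacities of a periodic flow with its periods and study the topology of its fixed sets. As far as we know, none of these bounds the number of strata.

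For non-degenerate flows, the number of simple orbits of a lacunary contact form is studied in \cite{AM}. A comparison of rotation numbers with a linear model, in the spirit of Theorem \ref{C}, is made for pseudo-rotations in \cite{GG}. The algebraic Montgomery--Yang problem, which concerns dimension five, was solved in \cite{JPP} by four-dimensional methods.
\end{rem}

\begin{rem}
Three questions are not settled here.
\begin{itemize}
\item We do not treat flows of index zero on contact spheres with no graded filling, nor flows which are not lacunary.
\item Our constants depend on $\xi$. We do not know whether pseudofree Reeb flows on homotopy spheres of a fixed dimension can have arbitrarily many exceptional orbits when $\xi$ is allowed to vary.
\item We do not know whether $k=n+1$ occurs in Theorem \ref{C}; see Example \ref{sharp}.
\end{itemize}
\end{rem}

\subsection{Main ideas and proof strategies}

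\subsubsection{The discrepancy of the orbit count}
For a lacunary flow, the total Betti number of the families of orbits of period at most $T$ is a step function
\[
N(T)=\sum_w c_w\lfloor wT\rfloor ,
\]
where $c_w$ is the Euler characteristic of the set of orbits of isotropy order $w$. Its slope, divided by the index, is essentially the mean Euler characteristic of $\xi$. This does not bound the number of exceptional orbits, because the index may be large.

We look at the error term instead. An orbit of period $T$ has Conley--Zehnder index within $n-1$ of $2rT$, however complicated the flow is. Contact homology therefore bounds the distance from $N$ to a linear function, uniformly over all the flows in question. On the other hand, a sum of many sawtooth functions with integer coefficients cannot be uniformly small. This bounds $\sum|c_w|$, and Smith theory turns that into a bound on the number of strata.

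\subsubsection{Index zero}
When $r=0$ the grading says nothing about the period. Here we use the periodicity theorem of \cite{GS}. It implies that $\SH^0(W)$ is a polynomial ring on the principal orbit, and the rank of $\SH^\bullet(W)$ over this ring bounds the size of the inertia orbifold.

\subsubsection{The standard sphere}
On the standard sphere the orbits are ordered in the same way by period and by index. The estimate above then becomes an exact identity between the weights $c_w$ and the rotation numbers of any one orbit. The non-vanishing of $L(1,\chi)$ shows that the two lists agree, modulo the isotropy order, up to pairs of opposite residues. For a pseudofree flow, coprimality leaves very little room for such pairs.

\subsection{Organisation of the paper}
Section \ref{background} fixes notation and records the index formula. Part \ref{partI} proves Theorems \ref{A} and \ref{B}. Part \ref{partII} proves Theorem \ref{C}. Part \ref{partIII} contains examples.

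\section{Background}\label{background}

\subsection{Setup, conventions and notations}
Let $(Y^{2n-1},\xi)$ be a cooriented contact homology sphere. Let $\alpha$ be a contact form whose Reeb flow $g_t$ has minimal common period $1$. Homology is taken over $\Q$ unless stated otherwise.

\begin{center}
\begin{tabular}{@{}lp{0.72\linewidth}@{}}
\toprule
\textbf{Notation}&\textbf{Meaning}\\
\midrule
$Y_m,\ \D_m$ & The fixed set of $g_{1/m}$ and its quotient $Y_m/S^1$. The strata are the components of the $\D_m$.\\
$\D(T)$ & The space $\mathrm{Fix}(g_T)/S^1$ of orbits of period $T$. It is $\D_m$ if $T$ has denominator $m$.\\
$I\D$ & The inertia orbifold $\coprod_{0<T\leq 1}\D(T)$.\\
$c_w$ & The compactly supported Euler characteristic of the set of orbits of isotropy order exactly $w$.\\
$\{x\},\ \saw{x}$ & The fractional part, and the sawtooth function, equal to $\{x\}-\frac12$ for $x\notin\Z$ and to $0$ on $\Z$.\\
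\bottomrule
\end{tabular}
\end{center}

By the Gysin sequence, the quotient of a rational homology $(2d-1)$-sphere by a locally free circle action has the rational cohomology of $\mathbb P^{d-1}$. Additivity of the Euler characteristic then gives
\begin{equation}\label{chi}
\chi(\D_m)=\sum_{m\mid w}c_w,\qquad \sum_w c_w=n .
\end{equation}
For a lacunary flow, Euler characteristics are total Betti numbers. Hence
\begin{equation}\label{N}
N(T):=\sum_{0<T'\leq T}\dim H_\bullet(\D(T'))=\sum_w c_w\lfloor wT\rfloor,
\qquad \kappa:=\dim H_\bullet(I\D)=\sum_w c_ww .
\end{equation}

\begin{lem}\label{smith}
If $q$ is a prime power, then $Y_q$ is empty or a connected rational homology sphere. A pseudofree flow with $k$ exceptional orbits is lacunary, and the orders $w_1,\dots,w_k$ of these orbits are pairwise coprime. Moreover $c_{w_j}=1$ and $c_1=n-k$, and all other $c_w$ vanish.
\end{lem}
\begin{proof}
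If $q$ is a power of $p$, then $Y_q$ is empty or an $\mathbb F_p$-homology sphere by Smith's theorem \cite[Chapter III]{Br}. It has odd dimension, so it is connected. For a pseudofree flow, each prime therefore divides the order of at most one exceptional orbit. The strata are $\D$ and $k$ points, and the rest follows from \eqref{chi}.
\end{proof}

\subsection{Grading and Conley--Zehnder index}
Choose an invariant compatible complex structure on $\xi$. The line bundle $\det\xi$ has a unitary trivialisation, unique up to homotopy. The index $r$ is the winding number of $\det dg_t$, $0\leq t\leq 1$, along any orbit.

Suppose that $y\in Y$ has isotropy order $m$. Then $dg_{1/m}$ acts on $\xi_y$ with eigenvalues $e^{2\pi ib_l/m}$, $1\leq l\leq n-1$. We call $b_l\in\Z/m$ the \emph{rotation numbers} at $y$.

\begin{lem}\label{index}
Let $T\in\frac1m\Z$ be positive, and let $S$ be the component of $\D(T)$ containing the orbit of $y$. Its Robbin--Salamon index is
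\begin{equation}\label{mu}
\mu(S,T)=2rT-2\sum_{l=1}^{n-1}\saw{b_lT}.
\end{equation}
\end{lem}
\begin{proof}
The linearised flow is a unitary path. It is homotopic, with fixed endpoints, to a path of rotations by angles $2\pi\theta_l$ with $\theta_l\equiv b_lT\pmod 1$. Its $m$-fold iterate has determinant of winding number $rmT$, so $\sum\theta_l=rT$. A rotation by $2\pi\theta$ has index $\lfloor\theta\rfloor+\lceil\theta\rceil=2\theta-2\saw{\theta}$.
\end{proof}

This is an intrinsic form of the index formula in \cite[Section 3]{GS}.

\begin{defn}
Let $V(\alpha)=\bigoplus_{T>0}V_T$, where $V_T=H_\bullet(\D(T))$. For each component $S$ of $\D(T)$, we place $H_j(S)$ in degree $\mu(S,T)-\frac12\dim_{\mathbb R}S+j$.
\end{defn}

Exactly $\frac12\dim_{\mathbb R}S$ of the $\theta_l$ are integers, and each of the others contributes an odd number to $\mu(S,T)$. So the degree of $H_j(S)$ is congruent to $n-1+j$ modulo $2$. By \eqref{mu}, every non-zero homogeneous element $x\in V_T$ satisfies
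\begin{equation}\label{window}
|\deg x-2rT|\leq n-1 .
\end{equation}

\begin{lem}\label{automatic}
If the flow is Sasakian, or if $n=2$, then $r\neq0$. If $n\geq3$, every Stein filling of $Y$ is graded.
\end{lem}
\begin{proof}
The orbifold first Chern class of $\D$ is $r$ times a generator of $H^2_{S^1}(Y;\Z)=\Z$. Suppose that $\D$ is K\"ahler and $r=0$. Since $H^1(\D,\mathcal O)=0$, the canonical orbibundle is holomorphically trivial, so $h^{n-1,0}(\D)\neq 0$. This is impossible, because $H^\bullet(\D)$ is generated by the K\"ahler class; compare \cite[Proposition 2.10]{LZ}.

If $n=2$, the flow is pseudofree, and $r=0$ would give $2-\sum(1-1/w_j)=0$. This has no solution in pairwise coprime integers.

Finally, a Stein filling $W$ has the homotopy type of an $n$-complex. By Lefschetz duality, the integral homology and cohomology of $(W,Y)$ vanish in degrees below $n$. For $n\geq3$ this gives $H_1(W;\Z)=H^2(W;\Z)=0$.
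\end{proof}

\part{Bounding the orbit structure}\label{partI}

\section{A contact invariant of lacunary flows}

\begin{prop}\label{invariance}
If $\alpha$ and $\alpha_0$ are contact forms for $\xi$ with lacunary periodic Reeb flows, then $V(\alpha)\cong V(\alpha_0)$ as graded vector spaces.
\end{prop}

Suppose first that $Y$ has a graded filling $W$. Then $V(\alpha)$ is the first page of the Morse--Bott spectral sequence for positive equivariant symplectic homology \cite{KvK}. It is concentrated in one parity, so the spectral sequence degenerates \cite[Section 4]{GS}. The same holds after truncating by period:
\begin{equation}\label{filled}
\SH^{+,S^1}_{\bullet,\,\leq t}(W)\cong\bigoplus_{T\leq t}V_T,\qquad \SH^{+,S^1}_\bullet(W)\cong V(\alpha),
\end{equation}
and the first group injects into the second. This proves the proposition in the fillable case. The rest of this section is needed only when there is no graded filling.

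\subsection{Contact homology}
We quote two results. The first is due to Pardon \cite[Section 1]{Pa}. To a non-degenerate contact form $\beta$ he associates a differential graded algebra over $\Q$. It is free graded-commutative on the good Reeb orbits, graded by $\mu_{CZ}+n-3$, and its differential lowers action. Its homology $\CH(Y,\xi)$ depends only on $\xi$, as a graded algebra.

The monomials of action less than $L$ span a subcomplex, with homology $\CH^{<L}(\beta)$. There are functorial maps $\CH^{<L}(\beta)\to\CH^{<L'}(\beta')$ whenever $\beta/L\geq\beta'/L'$. They are compatible with products, and their colimit is $\CH(Y,\xi)$. Virtual counts agree with ordinary counts on regular moduli spaces.

The second result is the Morse--Bott description of Bourgeois \cite{Bo}.

\begin{lem}[Bourgeois]\label{bourgeois}
Given $L$ outside the period spectrum, there are arbitrarily $C^\infty$-small non-degenerate perturbations $\beta$ of $\alpha$, and almost complex structures, with the following properties.
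\begin{enumerate}
\item The orbits of $\beta$ of action less than $L$ are good. They correspond to pairs consisting of a period $T<L$ and a critical point of a Morse function on $\D(T)$. A critical point of index $j$ on a component $S$ has Conley--Zehnder index $\mu(S,T)-\frac12\dim_{\mathbb R}S+j$.
\item Let $\partial_0$ be the part of the differential which counts cylinders between orbits with the same $T$. Then $\partial_0$ is the Morse differential, and its homology is $V_T$.
\end{enumerate}
\end{lem}

Below action $L$ one takes $\beta=(1+\epsilon f)\alpha$. Here $f$ is invariant and descends to a Morse function whose Hessian is positive definite normal to the strata. For an invariant almost complex structure making $f$ Morse--Smale, and for small $\epsilon$, the cylinders in (2) are the lifts of gradient lines and are regular, as in \cite{SZ}. So no virtual technique enters (2). The orientation local system is trivial because the linearised flow is complex-linear \cite[Lemma 8.7]{KvK}.

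\begin{proof}[Proof of Proposition \ref{invariance}]
Shift the degrees in $V=V(\alpha)$ by $n-3$, so that they are all even. We will show that $\CH(Y,\xi)\cong\mathrm{Sym}(V)$ as graded algebras. This suffices. Indeed, if $\mathfrak m$ is the kernel of any graded augmentation of $\mathrm{Sym}(V)$, then translating the generators of degree zero shows that $\mathfrak m/\mathfrak m^2\cong V$.

\emph{Step 1: a filtration by period.} All periods of $\alpha$ lie in $\frac1Q\Z$ for some integer $Q$. For $T\in\frac1Q\Z_{\geq0}$ put $F_T=\CH^{<T+1/(2Q)}(\beta)$, with $\beta$ non-degenerate and sufficiently close to $\alpha$. The actions of monomials below $T+1$ then cluster near $\frac1Q\Z$, so a small change of cutoff has no effect. By functoriality, $F_T$ is independent of $\beta$. We obtain a direct system with products $F_T\otimes F_{T'}\to F_{T+T'}$ and colimit $\CH(Y,\xi)$.

\emph{Step 2: a basis of $F_T$.} Take $\beta$ as in Lemma \ref{bourgeois}. Assign to a monomial the sum of the unperturbed periods of its letters. The differential does not increase this total period. A term which preserves it does not decrease word length, and the terms which preserve both form the derivation extending $\partial_0$.

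Filter first by total period and then by word length. The homology of the associated graded complex is the part of $\mathrm{Sym}(V)$ of total period at most $T$. It lies in even degrees, so the spectral sequence degenerates. Hence each element of a homogeneous basis of $\bigoplus_{T'\leq T}V_{T'}$, adapted to the periods, is the leading term of a cycle. The monomials in these cycles of total period at most $T$ form a basis of $F_T$.

\emph{Step 3: passing to the limit.} By Step 2, the maps $F_{T'}\to F_T$ are injective, and for $T>0$ we have
\[
F_T\Big/\Big(F_{T-1/Q}+\sum_{0<T'<T}F_{T'}F_{T-T'}\Big)\cong V_T .
\]
Choose a graded lift $V_T\to F_T$ for each $T$. The resulting algebra map $\mathrm{Sym}(V)\to\CH(Y,\xi)$ sends the part of total period at most $T$ onto $F_T$, by induction on $T$. The two spaces have the same finite dimension, so the map is an isomorphism.
\end{proof}

\section{Flows of non-zero index}\label{nonzero}

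By \eqref{window}, $V(\alpha)$ is finite-dimensional in each degree if $r\neq0$. Its degrees then tend to $+\infty$ or $-\infty$ according to the sign of $r$. If $r=0$, its degrees are bounded. Proposition \ref{invariance} therefore shows that the indices of the lacunary flows on $(Y,\xi)$ are all positive, all negative, or all zero.

In this section we assume that they are non-zero. We fix one lacunary form $\alpha_0$ as a reference, with data $r_0$, $c^0_w$, $\kappa_0$ and $N_0$, and put
\begin{equation}\label{constant}
C=\sum_w|c_w^0|+\frac{n\kappa_0}{|r_0|}.
\end{equation}

\subsection{A uniform bound on the discrepancy}

\begin{prop}\label{discrepancy}
Every lacunary periodic Reeb flow on $(Y,\xi)$ satisfies
\[
\Big|\sum_w c_w\{wx\}\Big|\leq C\qquad\text{for all }x\in\mathbb R .
\]
\end{prop}
\begin{proof}
Choose homogeneous bases of the spaces $V_T$ for $\alpha$ and for $\alpha_0$. By Proposition \ref{invariance} there is a degree-preserving bijection between the resulting bases of $V(\alpha)$ and $V(\alpha_0)$. If it matches an element of period $T$ with one of period $T_0$, then \eqref{window} gives $|rT-r_0T_0|\leq n-1$. Extend $N_0$ by zero to negative arguments. Since $r$ and $r_0$ have the same sign, for all $x\geq0$ we get
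\[
N_0\Big(\frac{|r|x-n}{|r_0|}\Big)\leq N(x)\leq N_0\Big(\frac{|r|x+n}{|r_0|}\Big).
\]
By \eqref{N}, we have $N_0(y)\geq\kappa_0y-\sum|c^0_w|$ for all real $y$, and $N_0(y)\leq\kappa_0y+\sum|c_w^0|$ for $y\geq0$. Therefore
\[
\Big|N(x)-\frac{\kappa_0|r|}{|r_0|}\,x\Big|\leq C .
\]
Letting $x\to\infty$ gives $\kappa=\kappa_0|r|/|r_0|$. The proposition follows, since $\kappa x-N(x)=\sum c_w\{wx\}$ and this function is periodic.
\end{proof}

\begin{prop}\label{euler}
The orbifold Euler characteristic $\chi^{orb}(\D)=\sum c_w/w$ satisfies $|\chi^{orb}(\D)|\leq 3C$. In particular, a pseudofree flow with exceptional orbits of orders $w_1,\dots,w_k$ satisfies
\[
\sum_{j=1}^k\Big(1-\frac1{w_j}\Big)\leq n+3C,\qquad\text{and so}\qquad k\leq 2n+6C .
\]
\end{prop}
\begin{proof}
We have $\int_0^1\{wx\}(x-\frac12)\,dx=\frac1{12w}$ and $\int_0^1|x-\frac12|\,dx=\frac14$. Integrating the function in Proposition \ref{discrepancy} against $x-\frac12$ gives the first claim. For a pseudofree flow, Lemma \ref{smith} gives $\chi^{orb}(\D)=n-\sum(1-1/w_j)$.
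\end{proof}

This proves Theorem \ref{A} for non-zero index.

\subsection{Sums of sawtooth functions}
For a general lacunary flow the $c_w$ have both signs, and one test function is not enough. Step functions such as $N$ go back to Landau's work on factorial ratios. The next lemma is known in that setting, in sharper forms \cite{BB,So}. We include a short proof of what we need.

\begin{lem}\label{landau}
Let $c:\Z_{>0}\to\Z$ be finitely supported, and suppose that $|\sum c_w\{wx\}|\leq C$ for all $x$. Then $\sum|c_w|$ is bounded in terms of $C$ alone.
\end{lem}
\begin{proof}
Assume $c\neq0$, and let $K$ be the size of its support. Write $*$ for Dirichlet convolution and put $h(j)=1/j$. Subtracting the mean from our function gives, almost everywhere,
\[
\sum_w c_w\saw{wx}=-\frac1\pi\sum_{M\geq1}(c*h)(M)\sin 2\pi Mx .
\]
By Parseval's identity, $\|c*h\|_2\leq\sqrt2\,\pi C$.

Let $e$ be the convolution product of the functions $\delta_1-\frac1p\delta_p$ over the primes $p\leq K$. Then $h'=e*h$ is the restriction of $h$ to the integers with no prime factor $\leq K$. In particular $h'(1)=1$, and $0\leq h'(j)<1/K$ for $j>1$. Hence
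\[
\langle c*h',c\rangle\geq\|c\|_2^2-\frac1K\sum_{w<w'}|c_wc_{w'}|\geq\frac12\|c\|_2^2 .
\]
Since $\|c*h'\|_2\leq\|e\|_1\|c*h\|_2$, we obtain
\[
\sqrt K\leq\|c\|_2\leq 2\sqrt2\,\pi C\prod_{p\leq K}\Big(1+\frac1p\Big).
\]
The product is $O(\log 2K)$ by Mertens' theorem. So $K$ is bounded in terms of $C$, and then so is $\sum|c_w|\leq\|c\|_2^2$.
\end{proof}

\subsection{Counting the strata}

\begin{proof}[Proof of Theorem \ref{B} for non-zero index]
By Proposition \ref{discrepancy} and Lemma \ref{landau}, we have $\sum|c_w|\leq A$ for a constant $A$ depending only on $\xi$. For each $w$ with $c_w\neq0$, choose a point $y_w\in Y$ of isotropy order $w$.

Let $q$ be a prime power with $Y_q\neq\emptyset$. By Lemma \ref{smith}, $Y_q$ is connected and $\chi(\D_q)>0$. By \eqref{chi}, $q$ divides some $w$ with $c_w\neq0$, so $y_w\in Y_q$.

For an invariant metric, $Y_q$ is closed, connected and totally geodesic. It is therefore determined by its tangent space at $y_w$. That tangent space is the sum of the Reeb direction and some of the eigenspaces of $dg_{1/w}$ on $\xi_{y_w}$. Thus there are at most $2^{n-1}A$ distinct non-empty sets $Y_q$.

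Every $Y_m$ is the intersection of the $Y_q$ over the prime powers $q$ dividing $m$. So there are at most $2^{2^{n-1}A}$ distinct non-empty sets $Y_m$. By lacunarity, $\D_m$ has at most $\chi(\D_m)\leq A$ components. This bounds the number of strata.

Finally, if $m$ occurs as an isotropy order, it is the smallest isotropy order occurring on $Y_m$. So distinct minimal periods give distinct sets $Y_m$.
\end{proof}

\section{Flows of index zero}

Let $W$ be a graded filling of $(Y,\xi)$, and let $\alpha$ be lacunary of index zero. We write $\SH^\bullet=\SH^\bullet(W)$ for symplectic cohomology, graded by $n-\mu_{CZ}$. As a graded ring it does not depend on $\alpha$. Let $\SH_{\leq t}$ be the truncation generated by the constant orbits and the Reeb orbits of period at most $t$. Let $\SH_{(s,t]}$ be the group generated by the periods in $(s,t]$.

We use the periodicity theorem of \cite[Section 8]{GS}. Its hypothesis is that the unit $1\in H^0(Y)$, in the local Floer cohomology of the orbits of period one, lifts to a class $M\in\SH^0_{\leq1}$. Its proof shows that multiplication by $M$ is then an isomorphism between the pieces of period $T$ and $T+1$ of V-shaped symplectic cohomology, for every $T$. For positive periods these are the corresponding pieces of $\SH$. By the five lemma, $M$ induces isomorphisms
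\begin{equation}\label{periodicity}
\SH_{(t-1,t]}\xrightarrow{\ \sim\ }\SH_{(t,t+1]},\qquad t=1,2,\dots
\end{equation}

\begin{prop}\label{null}
The ring $\SH^0(W)$ is a polynomial ring in one variable, and $\SH^\bullet(W)$ is a finitely generated module over it. If $\rho$ is the rank of this module, then $\dim H_\bullet(I\D)\leq n\rho$.
\end{prop}
\begin{proof}
\emph{Step 1: the ring $\SH^0$.} Let $\mathcal N$ be a component of $\mathrm{Fix}(g_T)$, with quotient $S$, and put $a=\sum_l\{b_lT\}$. Since $r=0$, formula \eqref{mu} gives
\[
n-\Big(\mu(S,T)+\tfrac12\dim_{\mathbb R}S+1\Big)=2a .
\]
So $\mathcal N$ contributes $H^{\bullet-2a}(\mathcal N)$ to the Morse--Bott spectral sequence for $\SH^\bullet$. The number $a$ is an integer because $\sum\theta_l=0$. It is positive for $T\notin\Z$ because the action is effective.

Since $H^1(Y)=H^1(W)=0$, the first page vanishes in degree $1$ and in negative degrees. In degree $0$ it has one generator for each integer period $t\geq0$. In particular the class $M$ exists, and \eqref{periodicity} holds. It follows that $M^t$ generates $\SH^0_{(t-1,t]}$ for all $t\geq1$. Hence $\SH^0=\Q[M]$.

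\emph{Step 2: growth of the truncations.} Consider $\mathcal R=\bigoplus_{t\in\Z_{\geq0}}\SH_{\leq t}$. It is a graded module over $\Q[\iota,M]$, where $\iota:\SH_{\leq t}\to\SH_{\leq t+1}$ is the natural map. The quotient $\mathcal R/\iota\mathcal R$ embeds in
\[
H^\bullet(W)\oplus\bigoplus_{t\geq1}\SH_{(t-1,t]},
\]
which is finitely generated over $\Q[M]$ by \eqref{periodicity}. So $\mathcal R$ is finitely generated, and hence so is $\SH=\mathcal R/(\iota-1)\mathcal R$ over $\Q[M]$. The two modules have the same rank $\rho$. The Hilbert polynomial of $\mathcal R$ now gives
\[
\dim\SH_{\leq t}=\rho t+O(1).
\]
The positive part $\SH^+_{\leq t}$ satisfies the same estimate, since it differs from $\SH_{\leq t}$ by $H^\bullet(W)$.

\emph{Step 3: the Gysin sequence.} By \eqref{filled}, the space $\SH^{+,S^1}_{\leq t}$ has dimension $\kappa t$. By \eqref{window} and parity, it occupies at most $n$ degrees. So the degree two operator $U$ on it satisfies $U^n=0$. In the filtered Gysin sequence \cite{BO}, the kernel of $U$ is a quotient of $\SH^+_{\leq t}$. Therefore
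\[
\kappa t\leq n\dim\ker U\leq n\rho t+O(1).
\]
Dividing by $t$ and letting $t\to\infty$ gives $\kappa\leq n\rho$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{A} and \ref{B}]
The rank $\rho$ depends only on the graded ring $\SH^\bullet(W)$. Every stratum is a component of $I\D$, so a lacunary flow of index zero has at most $n\rho$ strata. Together with Section \ref{nonzero}, this proves Theorem \ref{B}. A pseudofree flow is lacunary and each of its exceptional orbits is a stratum, so Theorem \ref{A} follows.
\end{proof}

\part{The standard contact sphere}\label{partII}

In this part $\xi=\xi_{\mathrm{std}}$, and every non-empty $Y_m$ is a rational homology sphere. We write $2n_m-1$ for its dimension, and put $n_m=0$ if $Y_m$ is empty. A non-empty $\D_m$ has the rational cohomology of $\mathbb P^{n_m-1}$. So the flow is lacunary, and \eqref{chi} becomes
\begin{equation}\label{dims}
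n_m=\sum_{m\mid w}c_w .
\end{equation}

\section{An identity between weights and rotation numbers}

\begin{prop}\label{identity}
For every period $T$, the family $\D(T)$ has Robbin--Salamon index
\begin{equation}\label{globalmu}
\mu(T)=2\sum_w c_w\big(wT-\saw{wT}\big).
\end{equation}
If a point has isotropy order $m$ and rotation numbers $b_1,\dots,b_{n-1}$, then
\begin{equation}\label{local}
\sum_w c_w\saw{wT}=\sum_{l=1}^{n-1}\saw{b_lT}\qquad\text{for all }T\in\tfrac1m\Z .
\end{equation}
\end{prop}
\begin{proof}
Realise $\alpha$ on the boundary of a star-shaped domain $W\subset\mathbb C^n$. The group $\SH^{+,S^1}_\bullet(W)$ has one generator in each degree $n-1+2j$, $j\geq1$. The action at which the $j$-th generator appears is the $j$-th Gutt--Hutchings capacity, and it is non-decreasing in $j$ \cite{GH}.

By \eqref{filled}, the space $V_T$ therefore occupies exactly the degrees $n-1+2j$ with $N(T^-)<j\leq N(T)$. This is the description of the capacities found in \cite{MR,GRT}. The mean of these degrees is $n+N(T^-)+N(T)$. By Poincar\'e duality for $\D(T)$, it is also $\mu(T)$. Using $N(T^-)=\sum c_w(\lceil wT\rceil-1)$ and $\sum c_w=n$, we get
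\[
\mu(T)=\sum_wc_w\big(\lfloor wT\rfloor+\lceil wT\rceil\big),
\]
which is \eqref{globalmu}. At $T=1$ it gives $r=\sum c_ww$. Comparing with \eqref{mu} now gives \eqref{local}.
\end{proof}

To solve \eqref{local} we use a classical independence property of sawtooth functions; compare \cite{KO}.

\begin{lem}\label{independence}
Let $\nu:\Z/m\to\Z$ satisfy $\sum_a\nu_a\saw{ax/m}=0$ for all $x\in\Z$. Then $\nu_a=\nu_{-a}$ for all $a$.
\end{lem}
\begin{proof}
The sawtooth function is odd, so $\nu'_a=\nu_a-\nu_{-a}$ satisfies the same relation. Regard $\nu'$ as a function of $a/m\in\Q/\Z$, and suppose that it is non-zero. Let $d\geq3$ be the largest denominator occurring in its support.

For a reduced fraction $u/d'$, with $\bar u$ inverse to $u$ modulo $d'$, Eisenstein's formula gives
\[
\saw{ux/d'}=\frac{i}{2d'}\sum_{j=1}^{d'-1}\cot\Big(\frac{\pi j\bar u}{d'}\Big)e^{2\pi ijx/d'} .
\]
Only fractions of denominator $d$ contribute to the characters of exact order $d$. So for every $j$ coprime to $d$,
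\[
\sum_{u\in(\Z/d)^\times}\nu'(u/d)\cot(\pi j\bar u/d)=0 .
\]
Let $\chi$ be an odd Dirichlet character modulo $d$. Multiply by $\chi(j)$ and sum over $j$. Since $\sum_j\chi(j)\cot(\pi j/d)=\frac{2d}{\pi}L(1,\chi)\neq0$, we get $\sum_u\nu'(u/d)\chi(u)=0$. The same holds for even $\chi$, because $\nu'$ is odd. Hence $\nu'$ vanishes on all fractions of denominator $d$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{C}}

Suppose that all the $c_w$ are non-negative. List each $w$ exactly $c_w$ times, obtaining $n$ integers $w_1,\dots,w_n$. The flow $z_j\mapsto e^{2\pi iw_jt}z_j$ on an ellipsoid has the same numbers $c_w$. By \eqref{dims} and \eqref{globalmu}, the two flows have families of orbits of the same dimensions and indices. So the conclusion of (1) holds whenever $c\geq0$.

\subsection{The non-resonant case}
Let $m$ be the largest isotropy order, and choose a point of that order. Let $\beta_a$ be the number of its rotation numbers equal to $a\in\Z/m$. By \eqref{dims} we have $c_m=n_m\geq1$. Also $\beta_0=n_m-1$. Hence
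\begin{equation}\label{count}
\sum_{0<a<m}\beta_a=n-c_m=\sum_{0<a<m}c_a .
\end{equation}
Proposition \ref{identity} and Lemma \ref{independence} give $c_a-c_{m-a}=\beta_a-\beta_{m-a}$ for $0<a<m$.

Let $E$ be the set of $a<m$ with $c_a\neq0$. Its elements are isotropy orders, so the hypothesis of (1) gives $c_{m-a}=0$ for $a\in E$. Therefore
\[
\sum_{a\in E}c_a=\sum_{a\in E}(\beta_a-\beta_{m-a})\leq\sum_{a\in E}\beta_a\leq\sum_{0<a<m}\beta_a .
\]
By \eqref{count} both inequalities are equalities. So $\beta_{m-a}=0$ and $c_a=\beta_a\geq0$ for every $a\in E$. This proves (1).

\subsection{The pseudofree case}
Let $w_1>\dots>w_k>1$ be the orders of the exceptional orbits, and put $s=k-n$. By Lemma \ref{smith} they are pairwise coprime, $c_{w_j}=1$ and $c_1=-s$. If $s\leq0$ then $c\geq0$, and we are done. Assume from now on that $s\geq1$.

Fix $j$ with $w_j\geq3$. For $a\in\Z/w_j$, let $\lambda_a$ be the number of $i\neq j$ with $w_i\equiv a$. It vanishes unless $a$ is a unit. Let
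\[
P_j=\sum_{\{a,-a\}\neq\{1,-1\}}\min(\lambda_a,\lambda_{-a}),
\]
where the sum runs over unordered pairs of opposite units. We claim that
\begin{equation}\label{pairs}
s\leq\lambda_1+P_j .
\end{equation}

Let $\beta_a$ count the rotation numbers of the $j$-th exceptional orbit. By Proposition \ref{identity} and Lemma \ref{independence}, the function $\lambda-s\delta_1-\beta$ on $\Z/w_j$ is even. We have $\sum\beta_a=n-1$ and $\sum\lambda_a=n-1+s$. Therefore
\begin{align*}
n-1&\geq\sum_{\{a,-a\}}|\beta_a-\beta_{-a}|
=|\lambda_1-\lambda_{-1}-s|+\sum_{\{a,-a\}\neq\{1,-1\}}|\lambda_a-\lambda_{-a}|\\
&\geq(s+\lambda_{-1}-\lambda_1)+(n-1+s-\lambda_1-\lambda_{-1}-2P_j).
\end{align*}
This is \eqref{pairs}.

Take $j=1$. The other orders are distinct and lie strictly between $1$ and $w_1$, so $\lambda_1=0$. By \eqref{pairs}, there are at least $s$ disjoint pairs of orders with sum $w_1$. In particular, $w_1$ is the sum of two other orders.

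Suppose that $s\geq2$. At most one order is even, so one of these pairs consists of two odd numbers. Thus $w_1$ is even and all the other orders are odd. The larger member of a pair exceeds $w_1/2$, so $w_2>w_1/2$.

Now take $j=2$. The least positive residues of the other orders modulo $w_2$ are
\[
w_1-w_2,\ w_3,\ \dots,\ w_k .
\]
All of them are odd, so no two have sum $w_2$, and $P_2=0$. Only the first can equal $1$, so $\lambda_1\leq1$. Then \eqref{pairs} gives $s\leq1$, a contradiction. Hence $k\leq n+1$, which proves (2).\qed

\part{Examples and computations}\label{partIII}

\section{Brieskorn spheres and the limits of the method}

\begin{eg}[The bound in Theorem \ref{B} must depend on $\xi$]\label{hamm}
Let $n\geq3$, and let $a_1,\dots,a_p>1$ be pairwise coprime, with $p>n$ and product $A$. Impose $p-n$ general linear relations on $z_1^{a_1},\dots,z_p^{a_p}$ in $\mathbb C^p$. The link of the resulting singularity is a homotopy $(2n-1)$-sphere \cite{Ha}. It carries a periodic Reeb flow with weights $A/a_i$.

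The space underlying $\D$ is $\mathbb P^{n-1}$, and the proper strata are the intersections of $p$ general hyperplanes. So the flow is lacunary, and it has $\binom{p}{n-1}$ zero-dimensional strata. There are finitely many homotopy spheres in each of these dimensions. Hence one smooth manifold carries lacunary periodic Reeb flows with arbitrarily many strata. By Theorem \ref{B}, any one contact structure arises in this way for only finitely many $p$. These flows are not pseudofree.
\end{eg}

\begin{eg}[The Milnor sphere]
The link of $x^2+y^3+z^5+uv$ is a homotopy $7$-sphere. Give the variables the weights $(15,10,6,7,23)$. The Reeb flow is then pseudofree, with five exceptional orbits, of orders $2,3,5,7,23$. This is one more than any linear action has.

Take this flow as the reference in Section \ref{nonzero}. We have $r_0=31$, $\kappa_0=39$ and $\sum|c_w^0|=6$, so $C=342/31$. By Proposition \ref{euler}, every pseudofree periodic Reeb flow for this contact structure satisfies
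\[
\sum_j\Big(1-\frac1{w_j}\Big)<37.1 .
\]
The orders are distinct, and $\sum_{w=2}^{42}(1-1/w)>37.6$. So there are at most $40$ exceptional orbits.
\end{eg}

\begin{eg}[The case $k=n+1$]\label{sharp}
Let $n=3$ and $c_1=-1$, and consider four exceptional orbits with the following data.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Isotropy order&$2$&$3$&$5$&$7$\\
\midrule
Rotation numbers&$(1,1)$&$(2,2)$&$(2,4)$&$(3,6)$\\
\bottomrule
\end{tabular}
\end{center}
They satisfy \eqref{local} at each of the four orbits. So the index identity alone cannot improve $n+1$ to $n$ in Theorem \ref{C}. We do not claim that these data come from a Reeb flow.
\end{eg}

\end{document}
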